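# Double-Tip STM Noise as a Probe of the Complex Green Function of Interacting Electrons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the cross-correlation of the two currents in a double-tip STM determines the retarded Green function between the tips, in both modulus and phase, even in a strongly interacting sample. The result holds to leading order in tunneling and at any temperature, provided that the connected four-point function of the sample decays at long times. An explicit error bound is given. We describe four applications: (1) recovering the complex Green function from zero-frequency noise; (2) detecting spin-charge separation in a solvable wire whose transconductance is blind to it; (3) measuring the complex self energy; and (4) separating normal from anomalous propagation in superconductors.

---

The double-tip scanning tunneling microscope (STM) was proposed by Niu, Chang and Shih [1] and by Byers and Flatté [2] to follow an electron between two points of a surface. For noninteracting electrons at zero temperature, its transconductance obeys

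$$
|\sigma_{21}|=\frac{2\pi e^2}{\hbar}\,\Gamma_1\Gamma_2\,|G_{21}(\mu_1)|^2 , \tag{1}
$$

where $G_{21}$ is the retarded Green function from tip 1 to tip 2, and $\Gamma_j$ and $\mu_j$ are the coupling and chemical potential of tip $j$. This relation underlies later theory [3,4] and experiment [5]. However, it loses the phase of $G_{21}$, and it omits electrons that scatter inelastically on the way. Reference [1] states that Eq. (1) survives interactions when $\mu_1=\mu_2$. We give below a counterexample, in which $G_{21}$ vanishes while $\sigma_{21}$ keeps its noninteracting value.

Correlations between the two currents contain more information. Gramespacher and Büttiker showed that, without interactions, they depend on the phases of the wave functions [6]. Closest to the present work, Su *et al.* expressed their mixed bias derivative as a contour-ordered four-point function, and evaluated it for nearly free electrons and mean-field superconductors [7]. In an interacting sample that quantity mixes one-particle and two-particle propagation. Here we show how to extract the exact one-particle Green function from it. No model of the interaction is needed, and no phase coherence between the tips, in contrast to a single tip with two protrusions [8].

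The mechanism is as follows. An electron that leaves the sample unexcited keeps its energy, and so carries the sharp Fermi edge of one tip to the other. The two edges produce a persistent beat in the current correlation, while all other contributions die out with the memory of the sample. Noise singularities at $\hbar\omega=eV$ are well known [9], and a Fermi edge has been proposed as the reference in electron tomography [10]. Elastic and inelastic transport have also been separated using quantum dots as energy filters [11]. In our scheme the tips themselves serve both purposes.

We set $e=\hbar=k_B=1$ and measure energies from the chemical potential of the sample. The sample has an arbitrary Hamiltonian and is in a stationary state. Let $\psi_j$ annihilate an electron in the normalized orbital under tip $j$, and define

$$
G_{jk}(\tau)=-i\theta(\tau)\langle\{\psi_j(\tau),\psi_k^\dagger(0)\}\rangle,\qquad
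G_{jk}(\epsilon)=\int d\tau\,e^{i\epsilon\tau}G_{jk}(\tau).
$$

Each tip is a free Fermi gas at temperature $T$, with energy-independent $\Gamma_j$. We treat one spin channel per tip and a nonsuperconducting sample, and lift both restrictions at the end. The measured quantities are

$$
C(t)=\tfrac12\langle\{\delta I_1(t),\delta I_2(0)\}\rangle,\qquad
S(\omega)=\int dt\,e^{-i\omega t}C(t),
$$

where $I_j$ is the current from tip $j$ into the sample. Like Eq. (1), all results refer to the leading order $\Gamma_1\Gamma_2$.

For tips at zero temperature we find

$$
\frac{\partial^2S(\omega)}{\partial\mu_1\partial\mu_2}
=2\pi\Gamma_1\Gamma_2\big[P\,\delta(\mu_1-\mu_2-\omega)+P^*\delta(\mu_1-\mu_2+\omega)\big]+B,
\qquad P=G_{21}(\mu_1)\,G_{12}(\mu_2). \tag{2}
$$

The Green functions here are the fully interacting ones. The background $B$ is a Fourier transform of the connected four-point function, and is continuous if that function is absolutely integrable. The noise then has a kink, whose complex strength $P$ has no vertex correction.

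Neither zero temperature nor integrability is essential. Let $\phi(u)=\pi Tu/\sinh\pi Tu$, and transform the data with respect to the two biases:

$$
\hat C(t;u_1,u_2)=\frac{1}{\Gamma_1\Gamma_2\,\phi(u_1)\phi(u_2)}
\int\frac{d\mu_1d\mu_2}{(2\pi)^2}\,e^{-i\mu_1u_1-i\mu_2u_2}\,
\frac{\partial^2C(t)}{\partial\mu_1\partial\mu_2}. \tag{3}
$$

Our main result is that, for $\tau_1,\tau_2>0$,

$$
G_{21}(\tau_1)\,G_{12}(\tau_2)=\lim_{t\to\infty}\hat C(t;\,t+\tau_1,\,\tau_2-t). \tag{4}
$$

The only assumption on the sample is clustering: its connected four-point function must tend to zero as the times move apart, at any rate whatever. For finite-range lattice Hamiltonians, Eq. (4) fixes $G_{21}$ and $G_{12}$ up to one constant phase, which is a gauge choice.

We next make a rough estimate of the signal. Let $\sigma_e$ denote the right side of Eq. (1), and $\sigma$ the conductance of either junction. Across a bias interval $\Delta$, the kink changes $S$ by about $\sigma_e\Delta$, while each junction has shot noise of about $\sigma|\mu|$. Resolving the kink thus takes about $(\sigma/\sigma_e)^2(\mu/\Delta)^2$ independent samples. Take $\mu/\Delta=10$ and a bandwidth of 1 MHz, and ignore amplifier noise. The time required is a second for $\sigma_e/\sigma=10^{-2}$, and a few hours for $10^{-4}$, the detection limit adopted in Ref. [1]. In the following we derive these results and then turn to applications.

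*–Exact form of the cross-correlation.* Let $\chi_j$ create an electron in tip $j$, with the tunneling amplitudes included, so that

$$
\langle\chi_j(u)\chi_j^\dagger(0)\rangle=\Gamma_j\int d\epsilon\,f(\epsilon-\mu_j)\,e^{i\epsilon u},
$$

where $f$ is the Fermi function. With the notation $X^+=X$ and $X^-=X^\dagger$, the tunneling Hamiltonian and the currents are

$$
H_T=\sum_{j}\sum_{p=\pm}p\,\chi_j^p\psi_j^p,\qquad I_j=i\sum_{p=\pm}\chi_j^p\psi_j^p .
$$

We expand in $H_T$ on the Keldysh contour, with $I_1(t)$ and $I_2(0)$ on opposite branches. The average of the two placements gives the symmetrized correlator. Each tip conserves particle number, so the leading term has one additional vertex at each tip, at times $s_1$ and $s_2$. Write

$$
a=\psi_1^{p_1}(t),\quad \bar a=\psi_1^{-p_1}(s_1),\quad b=\psi_2^{p_2}(0),\quad \bar b=\psi_2^{-p_2}(s_2),
$$

and let $\langle\cdots\rangle_{\mathcal C}$ be the contour-ordered average in the uncoupled system. Then

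$$
C(t)=\sum_{p_1p_2}p_1p_2\int_{\mathcal C}ds_1\int_{\mathcal C}ds_2\,
\langle\chi_1^{p_1}(t)\chi_1^{-p_1}(s_1)\rangle_{\mathcal C}\,
\langle\chi_2^{p_2}(0)\chi_2^{-p_2}(s_2)\rangle_{\mathcal C}\,
\big[\langle a\bar ab\bar b\rangle_{\mathcal C}-\langle a\bar a\rangle_{\mathcal C}\langle b\bar b\rangle_{\mathcal C}\big]. \tag{5}
$$

The subtracted term comes from $\langle I_1\rangle\langle I_2\rangle$. This starting point is essentially that of Ref. [7].

The anticommutator of the tip operators is independent of $\mu_j$. The bias derivative of a tip propagator is therefore the same for every contour ordering:

$$
\frac{\partial}{\partial\mu_j}\langle\chi_j^{p}(t)\chi_j^{-p}(s)\rangle_{\mathcal C}
=p\,\Gamma_j\,\phi(u)\,e^{i\mu_ju},\qquad u=p(t-s). \tag{6}
$$

After differentiation, the branch sums in $\int_{\mathcal C}ds=\sum_{\nu=\pm}\nu\int ds$ act on the sample operators alone. For a fermion operator $x(t)$ on either branch,

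$$
\sum_\nu\nu\,\langle x(t)\,y(s_\nu)\rangle_{\mathcal C}=\theta(t-s)\,\langle\{x(t),y(s)\}\rangle . \tag{7}
$$

The connected four-point function $\kappa$ is defined, with no approximation, by

$$
\langle a\bar ab\bar b\rangle_{\mathcal C}-\langle a\bar a\rangle_{\mathcal C}\langle b\bar b\rangle_{\mathcal C}
=\langle a\bar b\rangle_{\mathcal C}\langle\bar ab\rangle_{\mathcal C}
-\langle ab\rangle_{\mathcal C}\langle\bar a\bar b\rangle_{\mathcal C}+\kappa .
$$

The second product drops out. Indeed, summing over the branch of $\bar b$ gives a result independent of the branch of $\bar a$, so the remaining branch sum vanishes. By Eq. (7), the first product becomes $\mathcal G_{12}^{p_1p_2}(t-s_2)\,\mathcal G_{21}^{p_2p_1}(-s_1)$, where

$$
\mathcal G_{jk}^{pq}(\tau)=-i\theta(\tau)\langle\{\psi_j^p(\tau),\psi_k^{-q}(0)\}\rangle .
$$

Changing variables to $u_1=p_1(t-s_1)$ and $u_2=-p_2s_2$, we obtain

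$$
\frac{\partial^2C(t)}{\partial\mu_1\partial\mu_2}
=\Gamma_1\Gamma_2\int du_1du_2\,\phi(u_1)\phi(u_2)\,e^{i\mu_1u_1+i\mu_2u_2}\,(Q+K), \tag{8}
$$

$$
Q=\sum_{p_1p_2}\mathcal G_{21}^{p_2p_1}(p_1u_1-t)\,\mathcal G_{12}^{p_1p_2}(p_2u_2+t),\qquad
K=\sum_{p_1p_2\nu_1\nu_2}\nu_1\nu_2\,\kappa . \tag{9}
$$

Here $K(t;u_1,u_2)$ is averaged over the two placements of the currents. The term $Q$ is the same for both placements, so it does not depend on how the detector orders them.

Since $\|\psi_j\|=1$, both $Q$ and $K$ are bounded. For $T>0$, the integral in Eq. (8) therefore converges absolutely for every sample. At $T=0$ it is understood as a distribution in the biases. Fourier inversion gives $\hat C=Q+K$.

In a nonsuperconducting sample only $p_1=p_2$ contributes to $Q$. Using $\mathcal G^{++}=G$ and $\mathcal G^{--}=-G^*$, we arrive at

$$
\hat C(t;u_1,u_2)=G_{21}(u_1-t)\,G_{12}(u_2+t)+G_{21}^*(-u_1-t)\,G_{12}^*(t-u_2)+K(t;u_1,u_2). \tag{10}
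$$

At $T=0$, the first two terms contribute $2\Gamma_1\Gamma_2\,{\rm Re}\,[Pe^{i(\mu_1-\mu_2)t}]$ to Eq. (8). This is the persistent beat. Its transform in $t$ gives Eq. (2), with

$$
B=\Gamma_1\Gamma_2\int dt\,du_1du_2\;e^{-i\omega t+i\mu_1u_1+i\mu_2u_2}K .
$$

As a check, consider a noninteracting insulator with real $G_{12}=G_{21}=G$. It acts as a barrier of transmission $\mathcal T=4\pi^2\Gamma_1\Gamma_2G^2$, with shot noise $S(0)=-\mathcal T|\mu_1-\mu_2|/2\pi$. For constant $G$ the mixed derivative is $4\pi\Gamma_1\Gamma_2G^2\delta(\mu_1-\mu_2)$, in agreement with Eq. (2).

*–Removing the connected part.* Because $G$ is retarded, the second term of Eq. (10) vanishes when $u_1+u_2>0$. Hence, for $\tau_1,\tau_2>0$ and every $t$,

$$
\hat C(t;t+\tau_1,\tau_2-t)=G_{21}(\tau_1)\,G_{12}(\tau_2)+K(t;t+\tau_1,\tau_2-t). \tag{11}
$$

Let $\kappa_*(t)$ be the supremum of $|\kappa|$ over arrangements whose four times span an interval of at least $t$. Each of the 16 terms of $K$ has one operator at time $0$ and another at time $t$, so

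$$
|K(t;u_1,u_2)|\le16\,\kappa_*(t). \tag{12}
$$

Clustering, $\kappa_*(t)\to0$, then proves Eq. (4). In fact it is enough that the last term of Eq. (11) tend to zero at fixed $\tau_1,\tau_2$. Only contour-ordered correlators enter, so nothing is assumed about out-of-time-order correlators, which need not cluster in a chaotic sample.

In practice one wants $G$ near chosen energies $E_1,E_2$, at a resolution $\Delta$. Take a smooth function $0\le h(\tau)\le1$ with $h(0)=1$ that vanishes for $|\tau|\ge1/\Delta$. The Green function at this resolution is $G^h(E)=\int d\tau\,h(\tau)e^{iE\tau}G(\tau)$. Define the bias weights

$$
W_j(\mu)=\frac{1}{2\pi\Gamma_j}\int d\tau\,\frac{h(\tau)}{\phi(\tau\pm t)}\,e^{iE_j\tau-i\mu(\tau\pm t)},
$$

with the upper sign for $j=1$. They fall off faster than any power of $|\mu-E_j|$.

Integrating Eq. (8) against $W_1W_2$ cancels the thermal factors. It leaves the integral of $\hat C(t;t+\tau_1,\tau_2-t)$ against $h(\tau_1)h(\tau_2)e^{iE_1\tau_1+iE_2\tau_2}$. For $t>1/\Delta$, the second term of Eq. (10) vanishes on this domain, whose area is $4/\Delta^2$. Equation (12) then gives

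$$
\left|\int d\mu_1d\mu_2\,W_1(\mu_1)W_2(\mu_2)\,\frac{\partial^2C(t)}{\partial\mu_1\partial\mu_2}
-G_{21}^h(E_1)\,G_{12}^h(E_2)\right|\le\frac{64\,\kappa_*(t)}{\Delta^2}. \tag{13}
$$

This bound holds for any interaction and any temperature. The cost of finite temperature is that the $L^2$ norm of each weight, and with it the measurement error, grows by up to $1/\phi(t+1/\Delta)$. The method therefore works best when the memory time of the sample is shorter than $1/T$.

*–Modulus and phase.* A nonzero product $G_{21}(\tau_1)G_{12}(\tau_2)$ of functions of independent variables fixes its factors up to

$$
G_{21}\to c\,G_{21},\qquad G_{12}\to G_{12}/c,
$$

with a single complex constant $c$. If $G_{12}=G_{21}$, as with time-reversal symmetry and no spin-orbit coupling, then $c=\pm1$.

No symmetry is needed for a lattice Hamiltonian with bounded terms of finite range. In that case the $n$-fold commutator of the Hamiltonian with $\psi_2$ has norm at most $M^nn!$ for some constant $M$ [12]. The function $A(\tau)=\langle\{\psi_2(\tau),\psi_1^\dagger\}\rangle$ is thus analytic along the real axis. For $\tau>0$,

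$$
G_{21}(\tau)=-iA(\tau),\qquad G_{12}(\tau)=-iA^*(-\tau).
$$

It follows that the measured product vanishes identically only if both Green functions do. Otherwise, their lowest nonvanishing derivatives at $\tau=0^+$ have equal moduli, which forces $|c|=1$.

The phase of $c$ corresponds to the redefinition $\psi_2\to e^{i\vartheta}\psi_2$. This can be absorbed into $\chi_2$ without changing any current. The noise therefore determines everything about $G_{21}$ and $G_{12}$ that two independent tips could measure.

*–Noise at a single frequency.* Time-resolved detection can be avoided at the price of a stronger form of clustering. Suppose that $K$ is integrable over $t$, and that for fixed $\tau>0$

$$
\eta(u,\tau)=\int dt\,|K(t;u+\tau,-u)|\to0\qquad(u\to\infty). \tag{14}
$$

Define $\hat S(\omega;u_1,u_2)$ by Eq. (3), with $S(\omega)$ in place of $C(t)$. We integrate Eq. (10) over $t$ and set $\tau'=t-u$, which gives

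$$
\left|e^{i\omega u}\,\hat S(\omega;u+\tau,-u)-\int_0^\tau d\tau'\,e^{-i\omega\tau'}G_{21}(\tau-\tau')\,G_{12}(\tau')\right|\le\eta(u,\tau). \tag{15}
$$

The integral is a convolution, whose transform in $\tau$ is $G_{21}(\epsilon)G_{12}(\epsilon-\omega)$ for ${\rm Im}\,\epsilon>0$. Bias sweeps at one fixed frequency thus yield this complex product.

When $G_{12}=G_{21}=G$, the choice $\omega=0$ gives $G(\epsilon)^2$ throughout the upper half plane. An analytic function is fixed by its square up to one overall sign. Ordinary low-frequency noise with dc biases therefore determines the complex Green function. The modulus in Eq. (1) cannot do this, since it is unchanged by a delay factor $e^{i\epsilon\tau_0}$.

*–Spin-charge separation in a wire.* Consider a wire at zero temperature, with right and left movers $R$ and $L$ of velocity $v$. The interaction

$$
U\int_0^rdx\,(n_{R\uparrow}n_{R\downarrow}+n_{L\uparrow}n_{L\downarrow}),\qquad 0<U<2\pi v,
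$$

acts only between the tips. The tips are point contacts just outside $x=0$ and $x=r$, coupled to spin-up electrons. Charge and spin cross the segment in the times $t_{c,s}=r/(v\pm U/2\pi)$.

The model is solved by bosonization [13]. The phase field of a right mover leaving the segment is

$$
\varphi_\uparrow^{\rm out}(t)=\tfrac12(\varphi_\uparrow+\varphi_\downarrow)^{\rm in}(t-t_c)+\tfrac12(\varphi_\uparrow-\varphi_\downarrow)^{\rm in}(t-t_s).
$$

Its tip-to-tip correlator is consequently $e^{ik_Fr}/[2\pi iv\,w(\tau)]$, where $w(\tau)=(\tau-t_c)^{1/2}(\tau-t_s)^{1/2}$ with the usual $i0$ prescription. The anticommutator is the discontinuity across the cut, $e^{ik_Fr}/[\pi v\sqrt{(\tau-t_c)(t_s-\tau)}]$ for $t_c<\tau<t_s$. Writing $\bar t=(t_s+t_c)/2$ and $\delta t=(t_s-t_c)/2$, we have the known form

$$
G_{21}(\epsilon)=G_{12}(\epsilon)=-\frac iv\,e^{ik_Fr+i\epsilon\bar t}\,J_0(\epsilon\,\delta t). \tag{16}
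$$

We now compute the transconductance. To first order in $\Gamma_2$ [14],

$$
I_2=2\pi\Gamma_2\int d\epsilon\,[f(\epsilon-\mu_2)\rho_2(\epsilon)-n_2(\epsilon)],
$$

where $\rho_2$ is the spectral density under tip 2 and $n_2$ is its occupied part, both in the presence of tip 1. By Eq. (6), the $\mu_1$ derivative treats tip 1 as an external anticommuting source, which acts on $R$ and $L$ separately. A source of left movers at $x=0$ has no effect at $x=r$.

Right movers, with density of states $1/2\pi v$, are injected at the rate $\Gamma_1/v$ per unit of $\mu_1$. The interaction conserves their number for each spin, so the same extra current passes tip 2. The wire is noninteracting there. Hence $\rho_2$ is unchanged, and the extra density is $\Gamma_1/v^2$ per unit of $\mu_1$. This gives

$$
|\sigma_{21}|=2\pi\Gamma_1\Gamma_2/v^2 \tag{17}
$$

for every $U$, $r$ and pair of biases. Equation (1) would predict an additional factor $J_0^2(\mu_1\delta t)$. At $\mu_1=\mu_2\approx2.405/\delta t$ it predicts zero, while the true signal is undiminished.

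It remains to verify clustering. The two directions of motion are independent, so their connected functions add. Place $\psi_j$ at time $t_j$ and $\psi_j^\dagger$ at time $t_j'$, so that $u_j=t_j-t_j'$. The Gaussian average over the phase fields gives, up to an ordering sign,

$$
\kappa_R=\frac{w(t_2-t_1)\,w(t_2'-t_1')-w(t_2-t_1')\,w(t_2'-t_1)-u_1u_2}
{(2\pi iv)^2\,u_1u_2\;w(t_2-t_1')\,w(t_2'-t_1)} . \tag{18}
$$

For $\kappa_L$ the tips are exchanged. We need the regime $u_1\approx-u_2\approx u\to\infty$, with $u_1+u_2$ fixed.

The numerator vanishes identically if $w(x)$ is replaced by $x-\bar t$, and the error of this replacement is $O(1/(1+|x|))$. The four arguments of $w$ differ by $O(u)$, so the numerator is $O(u)$ uniformly in $t$. The denominator contains $|u_1u_2|\approx u^2$.

The two factors of $w$ in the denominator have arguments differing by the fixed amount $u_1+u_2$. Apart from isolated values of the $\tau$'s, their inverse product stays bounded along the path in Eq. (11) and has a $u$-independent finite integral over $t$. The errors in Eqs. (11) and (15) are therefore $O(1/t)$ and $O(1/u)$. The noise recovers Eq. (16), including the zeros that the transconductance misses.

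*–Self energy and inelastic mean free path.* The example shows that the decay of $\sigma_{21}$ with distance does not in general measure the inelastic mean free path. The noise supplies the required quantity. For an isotropic surface band with a momentum-independent self energy $\Sigma$,

$$
G=-\frac{im}{2}H_0^{(1)}(qr),\qquad \frac{q^2}{2m}=\epsilon_F+\epsilon-\Sigma(\epsilon).
$$

For $|q|r\gg1$, the measured product is $G^2\approx im^2e^{2iqr}/2\pi qr$, so that

$$
\frac{\partial}{\partial r}\ln(rG^2)\approx2iq . \tag{19}
$$

The oscillation with distance gives the renormalized wave number ${\rm Re}\,q$, and the decay gives the mean free path $1/(2\,{\rm Im}\,q)$. Together they determine the complex $\Sigma(\epsilon)$, above as well as below the Fermi level.

*–Spin and superconductivity.* With two spin channels per tip, Eq. (5) is summed over pairs of channels. Unpolarized tips measure the spin trace of $G_{21}G_{12}$, which is an overall factor of two for a spin-symmetric sample. Fully polarized tips select individual spin components.

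Equations (8), (9) and (12) also hold in a superconductor. Define $F_{jk}(\tau)=-i\theta(\tau)\langle\{\psi_j(\tau),\psi_k(0)\}\rangle$, so that $\mathcal G^{+-}=F$ and $\mathcal G^{-+}=-F^*$. Equation (10) then acquires the terms

$$
-F_{21}^*(u_1-t)\,F_{12}(t-u_2)-F_{21}(-u_1-t)\,F_{12}^*(u_2+t).
$$

Suppose that $G$ and $F$, as well as $\kappa$, decay at long times. Along the path of Eq. (4), the first new term contains $F_{12}(2t-\tau_2)\to0$, and the second vanishes by retardation. Equation (4) is thus unchanged. Along the path $u_2=t-\tau_2$ the normal and anomalous terms exchange roles, and

$$
F_{21}^*(\tau_1)\,F_{12}(\tau_2)=-\lim_{t\to\infty}\hat C(t;\,t+\tau_1,\,t-\tau_2). \tag{20}
$$

In the spectrum this is a second line, at $\omega=\mu_1+\mu_2$. Normal and Andreev propagation, which both enter the transconductance [2], are therefore obtained separately and without a mean-field approximation.

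*–Summary and Discussion.* At the same order in tunneling as the transconductance, the current cross-correlation of a double-tip STM determines the complex Green function of any clustering sample, in the sense of Eq. (4). We have bounded the error at finite time and energy resolution. We have also shown how to (1) work with zero-frequency noise; (2) detect spin-charge separation where the transconductance fails; (3) obtain the complex self energy; and (4) isolate the anomalous Green function.

The result has several limits. Clustering is a hypothesis, verified here for one interacting model, and it excludes an isolated sample with discrete levels. The weak-tunneling limit is taken before the long-time limit, and we have not bounded higher orders in $\Gamma_j$ uniformly in $t$. Capacitive coupling to the tips is neglected, as in Ref. [1]. Finally, the signal requires propagation in both directions, so it vanishes on an ideal one-way edge channel. Extending the phase measurement to that case, possibly with an ac bias on one tip, remains open.
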